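# Stability Windows of a Filled Vortex of Large Multiplicity in the Coupled Gross–Pitaevskii Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A straight vortex of multiplicity $Q$ in a segregated binary Bose–Einstein condensate, with its core filled by the second component, is studied analytically within the three-dimensional coupled Gross–Pitaevskii equations. The limit $Q\to\infty$ is taken at a fixed ratio $\Xi$ of capillary to centrifugal forces. In a cylindrical container, the stable window between the Kelvin–Helmholtz and sausage instabilities, previously inferred from a classical analogy, is proved to be exact once the wall is taken into account. Nonlinear stability is proved at each point of the classical window if the container is wide enough. In an unbounded condensate, the classical prediction is proved to fail. The window there is $1/3<\Xi<1$ for every density ratio, because below $1/3$ a quadrupole mode grows by emitting sound.

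---

Mixtures of Bose–Einstein condensates separate into domains when the repulsion between the species is strong enough [1, 2]. The domain walls carry surface tension and support analogs of the classical capillary and shear instabilities [3–5]. A wall can also close into a tube around a quantized vortex of one component, the interior being occupied by the other component [6].

Ruban [7] compared such a filled vortex with a cylindrical vortex in two immiscible incompressible fluids. From the axisymmetric [8] and planar modes of the classical problem, he inferred a stability window $\Xi_c(\rho)<\Xi<1$. Here $\Xi$ measures the surface tension, $\rho$ is the density ratio, and $\Xi_c(1)=1/15$. He supported this picture by simulations at $Q=1,4,5$. Later planar computations showed that filling stabilizes a doubly quantized vortex by changing the sign of the energy of its core mode [9], and produced long-lived vortices with $Q$ up to 14 [10]. Rigorous results are available for a flat domain wall [11] and for planar circular vortex sheets in the Euler equations [12]. To our knowledge, the window has not been derived from the condensate equations themselves. The aim of this work is to do so for large $Q$, including all three-dimensional perturbations. The answer turns out to depend on whether sound can escape.

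Let us first fix the notation. With lengths measured in units of the core radius $R$, and each wavefunction in units of its bulk amplitude, the equations are

$$
\begin{aligned}
i\partial_t\psi_1&=-\nabla^2\psi_1+\varepsilon^{-2}(|\psi_1|^2+\gamma|\psi_2|^2-1)\psi_1,\\
is\,\partial_t\psi_2&=-d\,\nabla^2\psi_2+\varepsilon^{-2}(\gamma|\psi_1|^2+|\psi_2|^2-1)\psi_2 .
\end{aligned}\tag{1}
$$

The constants $s$, $d$ and $g=\gamma-1$ are arbitrary and positive. In the notation of Ref. [7], $s=g_{11}$, $d=s/\nu$ and $\varepsilon^{-2}=2\mu\sqrt{g_{11}}R^2$. The ratio of the inner to the outer mass density is $\rho=s^2/d$. The condensate occupies either a cylinder $r<\Lambda$, $\Lambda>1$, with $\partial_r\psi_j=0$ on the wall, or the whole space ($\Lambda=\infty$). We write $D=\mathrm{diag}(1,d)$, $S=\mathrm{diag}(1,s)$ and $P=\mathrm{diag}(1,0)$.

The following facts about the flat wall are taken from Theorems 2.1, 2.4 and 3.1 of Ref. [11], which cover $d\ne1$ after rescaling the second component. For $\varepsilon=1$, Eqs. (1) have a positive stationary solution $U_0(x)=(a_0,b_0)$ that tends exponentially to $(0,1)$ as $x\to-\infty$ and to $(1,0)$ as $x\to+\infty$. The operator obtained by linearizing about $U_0$ for real perturbations is nonnegative. Zero is its simple isolated eigenvalue, with eigenfunction $U_0'$.

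In terms of $T=\int(a_0'^2+d\,b_0'^2)\,dx$, the parameter of Ref. [7] is

$$
\Xi=\frac{T}{\varepsilon Q^2}.\tag{2}
$$

We keep $\Xi$ fixed and let $Q\to\infty$, so that $\varepsilon\sim Q^{-2}$. A filled vortex is a solution

$$
\psi_1=a(r)e^{iQ\varphi},\qquad \psi_2=b(r)e^{-i\lambda t/(s\varepsilon)},
$$

whose profile $U=(a,b)$ is uniformly close to $U_0((r-1)/\varepsilon)$. Such a solution is constructed below. Its perturbations depend on the phase $\vartheta=m\varphi+kz-2Q\omega t$, where $2Q$ is the angular velocity of the outer fluid at $r=1$. By symmetry, it suffices to take $m\ge0$. The vortex is called spectrally stable if all eigenfrequencies $\omega$ are real for all $m$ and all real $k$.

For comparison, the classical dispersion law is $\Phi(\omega)=0$, where

$$
\Phi(\omega)=1+\Xi(m^2+k^2-1)-\frac{\rho\,\omega^2}{\alpha}-\frac{(\omega-m)^2}{\beta}.\tag{3}
$$

Here $\alpha=\Theta_2'(1)$ and $\beta=-\Theta_1'(1)$. The functions $\Theta_j$ solve $\Delta\Theta=\kappa\Theta$ with $\Theta(1)=1$, where $\Delta=\partial_r^2+r^{-1}\partial_r$ and $\kappa=m^2/r^2+k^2$. The inner solution $\Theta_2$ is regular on the axis. The outer solution $\Theta_1$ satisfies $\Theta_1'(\Lambda)=0$, or decays if $\Lambda=\infty$.

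At $k=0$ and $m\ge1$, we have $\alpha=m$ and $\beta=mt_m$, with $t_m=\tanh(m\ln\Lambda)$. The maximum of $\Phi$ over real $\omega$ is then

$$
1+\Xi(m^2-1)-\frac{m\rho}{1+\rho t_m}.\tag{4}
$$

For $m=1$ it is positive when $\Lambda^2>2\rho-1$. For all $m\ge2$ it is positive when $\Xi$ exceeds

$$
\Xi_c(\rho,\Lambda)=\max_{m\ge2}\frac{m\rho/(1+\rho t_m)-1}{m^2-1}.\tag{5}
$$

The threshold of Ref. [7] is $\Xi_c(\rho)=\Xi_c(\rho,\infty)$, which is always below $1/3$.

Our results are the following two statements. Both hold for all $Q\ge Q_0$, where $Q_0$ depends on $s,d,g,\Xi$ and $\Lambda$.

**I.** *Let $\Lambda<\infty$ and $\Lambda^2>2\rho-1$. The filled vortex is spectrally stable if $\Xi_c(\rho,\Lambda)<\Xi<1$. It has an exponentially growing mode if $\Xi<\Xi_c(\rho,\Lambda)$ or $\Xi>1$. It is nonlinearly stable, for any period in $z$, if $\Xi<1$ and some real $\Omega$ satisfies*

$$
\rho\Omega^2+\frac{(1-\Omega)^2}{t_m}<\frac{1+\Xi(m^2-1)}{m}\quad\text{for all } m\ge1.\tag{6}
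$$

**II.** *Let $\Lambda=\infty$. If $1/3<\Xi<1$, the second variation of the energy is nonnegative and the filled vortex is spectrally stable. If $\Xi>1$, it has a growing mode with $m=0$. If $\Xi<1/3$, it has a growing mode with $m=2$ for every $0<|k|\le\varepsilon$.*

Nonlinear stability is meant in the usual orbital sense. It concerns solutions that are continuous in $H^1$ and conserve the energy, the angular momentum and both particle numbers. If such a solution starts sufficiently close to the vortex, it stays in any prescribed $H^1$ neighborhood of it, up to constant phases of $\psi_1$ and $\psi_2$.

Condition (6) covers each point of the window of Ref. [7] once $\Lambda$ is large enough. Indeed, for $\Omega=1/(1+\rho t_1)$ its left side is at most $\rho/(1+\rho t_1)$, which tends to $\rho/(1+\rho)$ as $\Lambda\to\infty$. A narrow container can also suffice. For $\rho=1$ and $\Lambda=2$, the choice $\Omega=257/512$ satisfies (6) in the entire window $43/640<\Xi<1$. Only $m\le4$ need be checked, since for larger $m$ the left side decreases and the right side increases.

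We turn to the proof and begin with the stationary state. Below, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(r\,dr)$, and $L[f]=\langle Lf,f\rangle$. The letters $c,c'$ denote positive constants independent of $Q$. Put $q=\varepsilon Q^2=T/\Xi$. The profile must satisfy

$$
\begin{gathered}
F(U)\equiv-\varepsilon^2D\Delta U+\varepsilon q\,r^{-2}PU+VU=0,\\
V=\mathrm{diag}(V_1,V_2),\quad V_1=a^2+\gamma b^2-1,\quad V_2=\gamma a^2+b^2-1-\varepsilon\lambda .
\end{gathered}\tag{7}
$$

Let $M$ be the Jacobian matrix of $VU$ with respect to $U$, and define

$$
L_+=-D\Delta+Q^2r^{-2}P+\varepsilon^{-2}M,\qquad L_-=-D\Delta+Q^2r^{-2}P+\varepsilon^{-2}V .
$$

Fix $\delta<\min\{1/8,(\Lambda-1)/2\}$ and a smooth cutoff $\chi$ equal to 1 for $|r-1|\le\delta$ and to 0 for $|r-1|\ge2\delta$. Put $x=(r-1)/\varepsilon$ and $Z_0=\chi U_0'(x)$.

The basic estimate is a spectral gap of the kind familiar for diffuse interfaces [13]. If $\lambda$ is bounded and $U-U_0(x)\to0$ uniformly, then

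$$
L_+[y]\ge c'\left(\varepsilon^{-2}\|y\|^2+Q^2\|y_1/r\|^2\right)\quad\text{for } y\perp Z_0.\tag{8}
$$

To see this, take a smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ for $|r-1|\le\delta/2$ and $\chi_1=0$ for $|r-1|\ge\delta$. Then $L_+[y]=L_+[\chi_1y]+L_+[\chi_2y]+O(\|y\|^2)$. On the support of $\chi_2$, the matrix $M$ tends to $\mathrm{diag}(g,2)$ or $\mathrm{diag}(2,g)$. Written for the function $r^{1/2}\chi_1y$, the operator $\varepsilon^2L_+$ is the flat-wall operator plus a uniformly small potential. This function is orthogonal to $U_0'$ up to an error $O(\varepsilon)$ relative to the norm of $y$. The flat-wall gap therefore gives the first term in (8). The second follows from the first because $M$ is bounded.

To construct the profile, we use the trial function

$$
U_*=\big(\bar a\,\hat a_0,\ \sqrt{1+\varepsilon\lambda}\;\hat b_0\big),\qquad \bar a=\sqrt{1-\varepsilon q/r^2}-c_0\varepsilon^2e^{(r-\Lambda)/\varepsilon}.
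$$

Here $(\hat a_0,\hat b_0)=\chi U_0(x)+(1-\chi)U_0(\pm\infty)$, with the sign of $x$, so that $\hat a_0$ vanishes near the axis. The bounded constant $c_0$ is chosen to give $\bar a'(\Lambda)=0$; this term is absent for $\Lambda=\infty$. Substitution gives

$$
F(U_*)=\varepsilon\chi\begin{pmatrix}-a_0'+a_0[q(1-a_0^2)+\gamma\lambda b_0^2]\\ -d\,b_0'-b_0[\gamma q a_0^2+\lambda(1-b_0^2)]\end{pmatrix}+O\!\left(\frac{\varepsilon^2}{(1+r)^4}\right).\tag{9}
$$

The column decays exponentially in $|x|$, so $\|F(U_*)\|\le c\varepsilon^{3/2}$. Likewise, $\|\varepsilon^2L_+Z_0\|\le c\varepsilon^{3/2}$ when $L_+$ is evaluated at $U_*$.

We seek $U=U_*+W$ with $W\perp Z_0$, using the norm $\|W\|_2=\|W\|+\varepsilon^2\|(\Delta-Q^2r^{-2}P)W\|$. The planar $H^2$ estimate and the inequality $\sup|f|^2\le c\|f\|\,\|f\|_{H^2}$, applied to the fields $W_1e^{iQ\varphi}$ and $W_2$, give

$$
\varepsilon\sup|W|+\varepsilon\|W'\|+\varepsilon^2\|W''\|\le c\|W\|_2.\tag{10}
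$$

By (8), the operator $\varepsilon^2L_+$ projected on $Z_0^\perp$ has an inverse that is uniformly bounded from $L^2$ into this norm. On a ball $\|W\|_2\le c\varepsilon^{3/2}$, the nonlinear terms are $O(\varepsilon^2)$ in $L^2$ and have Lipschitz constant $O(\varepsilon^{1/2})$. The contraction principle thus gives $W$ in this ball, continuous in $\lambda$, such that $F(U_*+W)$ is proportional to $Z_0$.

The first flat-wall equation, multiplied by $a_0'$ and integrated, yields $\gamma\int a_0a_0'b_0^2\,dx=-\gamma\int b_0b_0'a_0^2\,dx=1/4$. Hence, by (9),

$$
\langle F(U_*+W),Z_0\rangle=\varepsilon^2\left[\tfrac12(\lambda+q)-T\right]+O(\varepsilon^{5/2}).
$$

This vanishes at some $\lambda=2T-q+o(1)$, which is the Laplace pressure balance. We have obtained an exact solution. It is positive for $r>0$ by the maximum principle, since $V_1>0$ wherever $a_0$ is small and $V_2>0$ wherever $b_0$ is small.

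Next we linearize about this solution. Add $u_1\cos\vartheta+iv_1\sin\vartheta$ to $a$ and $u_2\cos\vartheta+iv_2\sin\vartheta$ to $b$. This gives the Bogoliubov equations

$$
\begin{gathered}
K_+u+Cv=0,\qquad K_-v+Cu=0,\\
K_\pm=L_\pm+\kappa D,\qquad C=2Q\,(m\,r^{-2}P-\omega S).
\end{gathered}\tag{11}
$$

Let $H_\omega$ be the sesquilinear form of this system on pairs $f=(u,v)$. Then $H_\omega=H_0-2Q\omega\Sigma$, where $\Sigma[f]=2\,\mathrm{Re}\langle Su,v\rangle$ is nondegenerate. Up to a positive factor, $H_0$ is the second variation of the energy at fixed chemical potentials.

Two elementary remarks will be used. First, *if $H_{\omega_0}\ge0$ for one real $\omega_0$, then all eigenfrequencies with the given $m,k$ are real.* Indeed, an eigenfunction satisfies $H_{\omega_0}[f]=2Q(\omega-\omega_0)\Sigma[f]$, and for nonreal $\omega$ both sides must vanish. Then $f$ lies in the kernel of $H_{\omega_0}$, so $\Sigma f=0$ and $f=0$. Second, $k$ enters only through the positive term $k^2D$. *Positivity therefore needs to be proved only at $k=0$.*

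Since $L_-$ annihilates $(a,0)$ and $(0,b)$, the substitution $v=(a\theta_1,b\theta_2)$ gives

$$
K_-[v]=\int\Big[a^2\big(|\theta_1'|^2+\kappa|\theta_1|^2\big)+d\,b^2\big(|\theta_2'|^2+\kappa|\theta_2|^2\big)\Big]r\,dr.\tag{12}
$$

The only soft direction of $L_+$ is the displacement of the interface, $Z=\chi U'/Q$. By (10), $\|\chi U'-Z_0/\varepsilon\|\le c\varepsilon^{1/2}$. Thus $Z$ concentrates at $r=1$, and $\langle DZ,Z\rangle\to\Xi$. Differentiation of Eq. (7) gives the exact identity

$$
(L_++r^{-2}D)\,U'=2Q^2r^{-3}PU .
$$

On the support of $\chi'$, the norms of $U'$ and $U''$ are $O(\varepsilon^{1/2})$ and $O(\varepsilon^{-1/2})$, respectively. Consequently $\|L_+Z\|\le cQ$, and

$$
(L_++r^{-2}D)[Z]=\int\chi^2r^{-2}(a^2)'\,dr+o(1)\to1 .
$$

Write $u=\xi Z+y$ with $y\perp Z_0$. For fixed $m\ge0$ and bounded $k$, we conclude with the help of (8) that

$$
K_+[Z]=1+\Xi(m^2+k^2-1)+o(1),\qquad |\langle K_+Z,y\rangle|\le c\,\varepsilon^{1/2}K_+[y]^{1/2}.\tag{13}
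$$

Now fix $m\ge1$ and let $\omega$ range over a bounded complex set. The interface couples to the phases through

$$
\begin{aligned}
\langle Cv,Z\rangle&=\int\chi\big[h_1(a^2)'\theta_1+h_2(b^2)'\theta_2\big]dr\\
&=-\int\big[a^2(\chi h_1\theta_1)'+b^2(\chi h_2\theta_2)'\big]dr,
\end{aligned}\tag{14}
$$

where $h_1=m/r-\omega r$ and $h_2=-s\omega r$. By (12), this is bounded by $cK_-[v]^{1/2}$.

The remaining coupling is small. If $\Lambda<\infty$ or $\omega=0$, then

$$
|\langle Cy,v\rangle|\le c\,\varepsilon^{1/2}\big(K_+[y]\,K_-[v]\big)^{1/2}.\tag{15}
$$

Apart from the term $2Qm/r^2$ in the region $r<1/2$, we have $|C|\le cQ/r$, and (15) follows from (8) and $\|v/r\|^2\le cK_-[v]$. For the exceptional term, multiply $v_1$ by a cutoff equal to 1 for $r<1/2$ and to 0 for $r>3/4$. By (12), this increases $K_-$ by at most a constant factor. Since $V_1>0$ for $r<3/4$, it follows that $Q^2\int_0^{1/2}|v_1/r|^2\,r\,dr\le cK_-[v]$. Together with the second term of (8), this bounds the exceptional contribution by $cQ^{-1}(K_+[y]K_-[v])^{1/2}$, as required.

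These estimates reduce Eqs. (11) to one scalar equation. Let $Y$ be the space of pairs $(y,v)$ with $y\perp Z_0$ and squared norm $K_+[y]+K_-[v]$. By (15), $H_\omega$ is coercive on $Y$. The Lax–Milgram theorem gives a unique $f_\omega=(Z+y,v)$ with $H_\omega(f_\omega,Y)=0$. By (13) and (14), its part $(y,v)$ is bounded in $Y$ uniformly in $Q$. Define

$$
\Phi_Q(\omega)=H_\omega\big(f_\omega,(Z,0)\big).
$$

For $\Lambda<\infty$ this function is analytic, and its zeros are exactly the eigenfrequencies in the bounded set considered. For real $\omega$ (only $\omega=0$ if $\Lambda=\infty$),

$$
H_\omega[\xi f_\omega+\tilde f]=|\xi|^2\Phi_Q(\omega)+H_\omega[\tilde f],\qquad \tilde f\in Y.\tag{16}
$$

To find the limit of $\Phi_Q$, take any sequence $Q\to\infty$ along which $\omega$ and $k$ converge. The functions $a\theta_1$, $a\theta_1'$, $b\theta_2$, $b\theta_2'$ are locally bounded in $L^2$, while $a$ and $b$ converge strongly to the indicators of $r>1$ and $r<1$. Along a subsequence, $\theta_1$ and $\theta_2$ thus converge weakly to functions of finite energy on $(1,\Lambda)$ and $(0,1)$, respectively. The second line of (14) gives

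$$
\langle Cv,Z\rangle\to(m-\omega)\theta_1(1)+s\omega\,\theta_2(1).\tag{17}
$$

Test the second of Eqs. (11) with $(a\tilde\theta_1,b\tilde\theta_2)$, where the $\tilde\theta_j$ are smooth and compactly supported in $r>0$. The contribution of $y$ is $O(Q\varepsilon)\to0$. The limiting equations are

$$
\begin{aligned}
\int_1^\Lambda(\theta_1'\tilde\theta_1'+\kappa\theta_1\tilde\theta_1)\,r\,dr&=(\omega-m)\,\tilde\theta_1(1),\\
d\int_0^1(\theta_2'\tilde\theta_2'+\kappa\theta_2\tilde\theta_2)\,r\,dr&=-s\omega\,\tilde\theta_2(1).
\end{aligned}
$$

Their unique solutions of finite energy, combined with (13) and (17), give

$$
\theta_1=\frac{\omega-m}{\beta}\,\Theta_1,\qquad \theta_2=-\frac{s\omega}{d\,\alpha}\,\Theta_2,\qquad \Phi_Q\to\Phi.\tag{18}
$$

For $\Lambda<\infty$ the convergence of $\Phi_Q$ is locally uniform. By Hurwitz's theorem, the bounded Bogoliubov frequencies converge to the classical ones. Note that the passage to (18) used only local estimates and the boundedness of $(y,v)$ in $Y$. It therefore applies also to eigenfunctions with $\Lambda=\infty$ and $\omega\ne0$, whenever that bound holds.

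A stability proof must also control all large $m$ at once, including $m\sim Q$, where the classical law is of no use. Let $k=0$ and $\omega=m\Omega$, with $\Omega$ real and fixed, and $\Omega=0$ if $\Lambda=\infty$. We claim that there is an $m_0$, independent of $Q$, such that

$$
H_{m\Omega}>0\quad\text{for all } m\ge m_0\text{ and all large }Q.\tag{19}
$$

Split $f$ by a smooth quadratic partition of unity into a piece supported in $r<1/2$ and a piece supported in $r>1/4$. The error is at most $c\int_{1/4}^{1/2}|f|^2r\,dr$. It therefore suffices to bound the form of each piece below by $c'm^2\int|f|^2(1+r^2)^{-1}r\,dr$.

For the inner piece, the terms containing $u_1,v_1$ and $r^{-2}$ combine into

$$
\frac{(Q+m)^2|u_1+v_1|^2+(Q-m)^2|u_1-v_1|^2}{2r^2}\ge\Big(\frac{m^2}{2}-Q^2\Big)\big(|u_1|^2+|v_1|^2\big).
$$

The second component contributes at least $d\,m^2(|u_2|^2+|v_2|^2)$. The terms containing $\Omega$ are at most a small fraction of $m^2|v|^2$ plus $cQ^2|u|^2$. In this region $M\ge c'$ and $V_1\ge c'$, while the second entry of $L_-$ is a nonnegative operator. Since $\varepsilon^{-2}\gg Q^2$, all the negative terms are absorbed.

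For the outer piece, (8) and $\|L_+Z\|\le cQ$ give

$$
K_+[u]\ge c'\varepsilon^{-2}\|y\|^2+c'm^2\|u/r\|^2-c|\xi|^2,\qquad |\xi|\le c\|u/r\|.
$$

Here $|C|\le cQm/r$ and $K_-[v]\ge c'm^2\|v/r\|^2$. Therefore $2|\langle Cy,v\rangle|\le K_-[v]/4+cQ^2\|y\|^2$.

In the first line of (14), write $\chi$ as a cutoff of width $1/m_0$ around $r=1$ plus a remainder, and integrate by parts only in the first term. For $m\ge m_0$, that term is at most $c\,m\,m_0^{-1/2}K_-[v]^{1/2}$. The remainder is $o(1)K_-[v]^{1/2}$ uniformly in $m$, because $U'\to0$ in $L^2$ on its support. Thus

$$
2|\xi\langle Cv,Z\rangle|\le K_-[v]/4+c\,m^2\big(m_0^{-1}+o(1)\big)|\xi|^2 .
$$

Taking first $m_0$ and then $Q$ large proves (19).

The stability assertions now follow. For $m=0$ and $\Xi<1$, Eqs. (8) and (13) show that $L_+>0$. By (12), $L_-\ge0$, and only constant phase shifts can lie in its kernel.

In a container, the modes $m\ge m_0$ are covered by (19). Only finitely many $m\ge1$ remain. For each of them, the maximum (4) is positive throughout the window, so $H_\omega>0$ at the maximizing $\omega$ by (16) and (18). The two remarks following Eqs. (11) then give spectral stability for all $k$.

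Condition (6) says that $\Phi(m\Omega)>0$ at $k=0$ for all $m\ge1$ with one common $\Omega$. This permits the energy–momentum method [14]. Consider the conserved functional

$$
\mathcal G=E-\lambda N_2/\varepsilon-2Q\Omega\,(J-QN_1),
$$

where $N_j=\int|\psi_j|^2$, $J=-i\int(\bar\psi_1\partial_\varphi\psi_1+s\bar\psi_2\partial_\varphi\psi_2)$, and

$$
E=\int\Big\{|\nabla\psi_1|^2+d|\nabla\psi_2|^2+\varepsilon^{-2}\big[\tfrac12(|\psi_1|^2+|\psi_2|^2-1)^2+g|\psi_1\psi_2|^2\big]\Big\}.
$$

The vortex is a critical point of $\mathcal G$. The second variation of $\mathcal G$ in the sector $(m,k)$ is a positive multiple of $H_{m\Omega}$. By the above, it is positive except on the two phase shifts. On a bounded periodic cell it differs from a form equivalent to the squared $H^1$ norm by a compact form, so it is coercive transversally to these shifts. Since $\mathcal G$ is smooth on $H^1$, its excess over the stationary value is locally bounded below by a multiple of the squared $H^1$ distance to the phase orbit of the vortex. Conservation of $\mathcal G$ gives nonlinear stability.

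For $\Lambda=\infty$, we take $\omega=0$. At $k=0$,

$$
\Phi(0)=(m-1)\,[\,\Xi(m+1)-1\,].\tag{20}
$$

If $\Xi>1/3$, this is positive for every $m\ge2$, so $H_0>0$ for these $m$ by (16), (18) and (19). For $m=1$, the limit (20) vanishes and an exact argument is needed. The transverse translation $u=U'$, $v=(-Qa/r,0)$ solves Eqs. (11) with $k=\omega=0$. It has finite energy norm and $\xi\ne0$. Hence $\Phi_Q(0)=0$ exactly, and $H_0\ge0$ by (16). This proves the stable part of II.

We now turn to the instabilities. In a container with $\Xi<\Xi_c(\rho,\Lambda)$, the quadratic $\Phi$ has nonreal roots for some $m$ at $k=0$. By Hurwitz's theorem so does $\Phi_Q$. This is the Kelvin–Helmholtz instability.

For the other cases we use Pontryagin's theorem (see Ref. [15] for its use in stability problems). Suppose that a bounded Hermitian form on a Hilbert space is negative on a line and coercive on the complement orthogonal to that line with respect to the form. The theorem implies that every bounded operator self-adjoint for this form has an eigenvector on which the form is nonpositive.

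For $k\ne0$, the form $\Sigma$ is bounded in the energy norm. If $H_0$ is coercive on $Y$ and has a negative direction, the theorem applies to $H_0^{-1}\Sigma$, which has no zero eigenvalue. We obtain a square-integrable solution of Eqs. (11) with

$$
\omega\ne0,\qquad H_0[f]\le0.\tag{21}
$$

Nonreal frequencies occur in conjugate pairs. To prove instability, it is therefore enough to show that this $\omega$ is not real.

For $m=0$, $\Xi>1$ and $0<k^2<1-1/\Xi$, the negative direction is supplied by (13), for any $\Lambda$. If $\omega$ were real, Eqs. (11) would give $K_+[u]=K_-[v]$. Then $H_0[f]=2K_-[v]>0$, contrary to (21). This is the sausage instability, and the proof of I is complete.

It remains to consider $\Lambda=\infty$, $\Xi<1/3$, $m=2$ and $0<|k|\le\varepsilon$. By (18) and (20), $\Phi_Q(0)\to3\Xi-1<0$, so a solution satisfying (21) exists. Suppose that its frequency is real along a sequence $Q\to\infty$. We show that it must have a nonzero hydrodynamic tail, and then that it cannot have one.

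Coercivity on $Y$ allows the normalization $\xi=1$, and (21) with (13)–(15) then bounds $(y,v)$ in $Y$. Test the equation for $v_2$ with $b\chi$. Its left side is bounded, and its right side is

$$
2Qs\omega\langle u_2,b\chi\rangle=s\omega\,(-1+o(1)).
$$

So $\omega$ is bounded, and along a subsequence $\omega\to\omega_*$. By (18), $\Phi(\omega_*)=0$ and

$$
\theta_1\rightharpoonup\frac{\omega_*-2}{2r^2}\qquad(r>1).\tag{22}
$$

Here $\omega_*\ne0$, because $\Phi(0)\ne0$. Also $\omega_*\ne2$. Otherwise $\theta_1$ would tend weakly to zero, and (13), (15) and (17) would give $\liminf H_0[f]\ge1+3\Xi$, contrary to (21). The tail (22) is thus nonzero.

Next we examine $r\to\infty$ at fixed $Q$. For $r>2$ we have $M\ge c'$, so Eqs. (7) and (9) imply that $n=W\cdot DW$ obeys $\varepsilon^2\Delta n\ge c'n-cr^{-8}$. Since $n\to0$ at infinity, comparison with a multiple of $r^{-8}$ gives $W=O(r^{-4})$. Hence Eqs. (11), written for $r^{1/2}f$, have constant coefficients up to integrable terms $O(r^{-2})$.

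For solutions $e^{\zeta r}$ of the constant-coefficient system, put $p=k^2-\zeta^2$. The two components decouple and give

$$
p\,(p+2\varepsilon^{-2})=4Q^2\omega^2,\qquad d\,p+(g-\varepsilon\lambda)\varepsilon^{-2}=\pm2Qs\omega .
$$

The first equation has a root $p\simeq2q\omega_*^2\varepsilon$, which exceeds $k^2$. It yields two imaginary values of $\zeta$, corresponding to sound waves. All the other exponents are real, with $|\zeta|\ge c'/\varepsilon$. The system is diagonalizable, since the first block has four distinct exponents and the second splits in the variables $u_2\pm v_2$.

By Levinson's theorem [16], an integrable perturbation of a diagonalizable constant system has a basis of solutions asymptotic to the unperturbed exponentials. A square-integrable solution contains neither growing terms nor sound waves. Therefore $f$ and $f'$ decay at least as fast as $e^{-c'r/\varepsilon}$, and the weighted integrals below converge.

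Put $\|h\|_*^2=\int_3^\infty e^{4r}|h|^2r\,dr$. Let $w$ equal $e^{2r}$ times a cutoff that vanishes for $r<2$ and equals 1 for $r>3$. Test the three equations for $X=(u_1,u_2,v_2)$ with $w^2X$. For $r>2$, the potentials in these equations are at least $c'\varepsilon^{-2}$, and the norm of $f$ on $2<r<3$ is bounded. Thus

$$
c'\varepsilon^{-2}\|wX\|^2\le cQ\|wv_1\|\,\|wX\|+c,
$$

which gives

$$
Q\|u_1\|_*\le c\,\varepsilon\|\theta_1\|_*+c\,\varepsilon^{1/2}.\tag{23}
$$

The fourth equation, written for $G=a^2\theta_1'$, is

$$
G'=-G/r+a^2\kappa\theta_1+2Q(2r^{-2}-\omega)\,a\,u_1 .
$$

For a rapidly decaying function $h$, integration by parts gives $2\|h\|_*\le\|h'\|_*$. Apply this to $G$ and to $\theta_1$, using $a=1+o(1)$ and $\kappa\le1/2$ for $r>3$. The result is $\|\theta_1\|_*\le cQ\|u_1\|_*$. Together with (23), it forces $\|\theta_1\|_*\to0$, which contradicts (22). Hence $\omega$ is nonreal for all large $Q$, and II is proved.

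The mechanism behind the last instability is known from other settings: a mode of negative energy grows by radiating. It occurs for classical compressible vortices [17] and for empty multiply quantized vortices [18], and it was seen numerically for a filled vortex with $Q=2$ [9]. In the present problem it removes the whole interval $\Xi_c(\rho)<\Xi<1/3$ from the classical window.

The growth in this interval is slow. The argument leading to (22) did not use the reality of $\omega$, so the unstable frequency approaches a root of $\Phi$, which is real here. Thus $\mathrm{Im}\,\omega\to0$ as $Q\to\infty$. This also explains why I and II are compatible. In a container of fixed $\Lambda$, the sound frequencies are of order $\varepsilon^{-1}\gg Q$, and the interface has nothing to resonate with.

The proofs give no numerical value of $Q_0$ and do not decide the endpoints of the windows. They do not cover a harmonic trap, and so make no claim about the particular simulations of Ref. [7]. For the unbounded condensate, energetic and spectral stability have been proved, but not nonlinear stability.

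In conclusion, the stability of a filled vortex of large multiplicity has been determined directly from the coupled Gross–Pitaevskii equations. In a container, the window is $\Xi_c(\rho,\Lambda)<\Xi<1$, and under condition (6) the vortex is stable against small three-dimensional perturbations of finite amplitude. In an unbounded condensate, the window is $1/3<\Xi<1$ for all atomic masses and all immiscible couplings. In terms of the healing length $\ell=\varepsilon R$, this is $Q^2/(3T)<R/\ell<Q^2/T$. At equal densities, the smallest stable core is five times wider than the classical analogy predicts.

---

[1] E. Timmermans, Phys. Rev. Lett. **81**, 5718 (1998).

[2] P. Ao and S. T. Chui, Phys. Rev. A **58**, 4836 (1998).

[3] N. Suzuki, H. Takeuchi, K. Kasamatsu, M. Tsubota, and H. Saito, Phys. Rev. A **82**, 063604 (2010); arXiv:1009.1740.

[4] K. Sasaki, N. Suzuki, and H. Saito, Phys. Rev. A **83**, 053606 (2011); arXiv:1103.0383.

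[5] S. Hayashi, M. Tsubota, and H. Takeuchi, Phys. Rev. A **87**, 063628 (2013); arXiv:1304.5143.

[6] K. J. H. Law, P. G. Kevrekidis, and L. S. Tuckerman, Phys. Rev. Lett. **105**, 160405 (2010); arXiv:1001.4835.

[7] V. P. Ruban, JETP Lett. **113**, 532 (2021); arXiv:2103.09466.

[8] J. Ponstein, Appl. Sci. Res. A **8**, 425 (1959).

[9] S. Patrick, A. Gupta, R. Gregory, and C. F. Barenghi, Phys. Rev. Research **5**, 033201 (2023); arXiv:2304.11638.

[10] R. Doran and K. E. Wilson, arXiv:2604.24511.

[11] S. Alama, L. Bronsard, A. Contreras, and D. E. Pelinovsky, Arch. Ration. Mech. Anal. **215**, 579 (2015); arXiv:1309.1222.

[12] F. Murgante, E. Roulley, and S. Scrobogna, arXiv:2504.16861.

[13] X. Chen, Commun. Partial Differ. Equ. **19**, 1371 (1994).

[14] M. Grillakis, J. Shatah, and W. Strauss, J. Funct. Anal. **74**, 160 (1987).

[15] M. Chugunova and D. Pelinovsky, J. Math. Phys. **51**, 052901 (2010).

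[16] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Clarendon, Oxford, 1989), Chap. 1.

[17] E. G. Broadbent and D. W. Moore, Philos. Trans. R. Soc. London A **290**, 353 (1979).

[18] L. Giacomelli and I. Carusotto, Phys. Rev. Research **2**, 033139 (2020); arXiv:1905.02447.
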